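# Domains in $\mathbb C^n$ with Levi-flat faces and non-compact automorphism group

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Fu and Wong [FW] showed that a simply connected domain in $\mathbb C^2$ with generic piecewise smooth Levi-flat boundary and non-compact automorphism group is a bidisc. We remove the restrictions on the dimension, on the topology, and on the way the faces meet.

**Main Theorem.** *Let $D$ be a bounded domain in $\mathbb C^n$ with Levi-flat faces. Then $\operatorname{Aut}(D)$ is non-compact if and only if $D$ is biholomorphic to a semi-tube with pluriharmonic walls. In that case $\operatorname{Aut}(D)$ contains a closed subgroup isomorphic to $\mathbb R$.*

Here $D$ has *Levi-flat faces* if it is a component of $\{\rho_1<0,\dots,\rho_l<0\}$, where the $\rho_j$ are $C^\infty$ near $\overline D$, $d\rho_j\ne0$ on $S_j=\{\rho_j=0\}$, and each $S_j$ is Levi-flat. The $S_j$ may be tangent to one another, even to infinite order. In the terminology of [FW], $bD$ is *piecewise smooth* if $D$ is the whole set $\{\rho_1<0,\dots,\rho_l<0\}$ and the $d\rho_j$ of the faces through any point are independent over $\mathbb R$. It is *generic* if the $\partial\rho_j$ are independent over $\mathbb C$.

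To define the models, take a connected complex manifold $Y$ with universal cover $\tilde Y$, a homomorphism $\chi:\pi_1(Y)\to\mathbb R$, and finitely many pluriharmonic functions $a_i,b_i$ on $Y$ with $\max a_i<\min b_i$. There is at least one $a_i$, and there may be no $b_i$. The *semi-tube with pluriharmonic walls* is the quotient of
$$\{(z,w)\in\tilde Y\times\mathbb C;\ \max_i a_i(z)<\operatorname{Im}w<\min_i b_i(z)\}$$
by the maps $(z,w)\mapsto(\gamma z,w+\chi(\gamma))$. Real translations of $w$ act properly on it, which gives the "if" part of the theorem.

If only genericity is dropped from the hypotheses of [FW], we can list the domains exactly.

**Theorem 1.1.** *Up to biholomorphism, the simply connected bounded domains in $\mathbb C^2$ with piecewise smooth Levi-flat boundary and non-compact automorphism group are precisely the following:*

1. *the bidisc;*
2. *$T(R,h)=\{(z,w)\in R\times\mathbb C;\ 0<\operatorname{Im}w<h(z)\}$, where $R\subset\mathbb C$ is a bounded simply connected domain with piecewise smooth boundary, and $h$ is positive, harmonic and non-constant near $\overline R$;*
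3. *$\Omega_{N,c}=\{\operatorname{Im}w>0,\ \operatorname{Im}c(w-z^N)>0\}$, where $N\ge2$ and $c\in\mathbb C\setminus\mathbb R$.*

*The three classes are disjoint. Only the bidisc occurs if the boundary is generic at one orbit accumulation point.*

Earlier classifications assume genericity. Kim [Kim1] treated convex domains. Generic analytic polyhedra were studied in $\mathbb C^2$ by Kim and Pagano [KP] and by Kim, Krantz and Spiro [KKS]. Zimmer [Z] proved in every dimension that they split off a disc when the group is non-compact. Theorem 1.1 shows that splitting fails without genericity. Pu and Wang [PW] do not assume genericity, but require a quotient of finite volume, and obtain the polydisc.

Whether a non-compact automorphism group contains a non-compact one-parameter subgroup is asked in [KK, §8.3]; see [Fra] and [Kim2] for convex domains. For surfaces already known to carry a proper $\mathbb R$-action, semi-tube realizations are given in [MO] and [IT]. We do not determine which semi-tubes occur when $n\ge3$.

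At a non-generic corner there is no evident model to rescale to. We therefore construct the flow directly, from Euler vector fields on a resolution of the leaves that contain the limit of the automorphisms. The lifts of the automorphisms to the resolution are not known to be a normal family. The main work, in §4, is to show that the limit field is nevertheless holomorphic.

## §2. Preliminaries

Let $\Delta$ be the unit disc and $F^K_D$ the Kobayashi–Royden metric.

We fix a free ultrafilter on the indices $\nu$ and often omit $\nu$ from the notation. Limits are taken along the ultrafilter, and assertions about sequences are meant to hold on a set belonging to it. Thus bounded sequences converge, and any two real sequences are comparable. Constants in $\lesssim$ and $\approx$ do not depend on $\nu$.

Write $s\preceq s'$ if $s\le (s')^C$ for some $C$. Given $s=s_\nu\to\infty$, call a sequence $a$ *$s$-small* if $|a|\le\exp(-s^c)$ for some $c>0$. This property survives positive powers and multiplication by $s^C$. If a quantity is bounded, or $s$-small, along every sequence of points chosen from given sets, then so is its supremum over those sets.

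The following is a standard form of the uniform exponential integrability of plurisubharmonic functions (cf. [Ho, Theorem 4.4.5]).

**Lemma 2.1.** *Let $K,K'$ be compact subsets of a domain $B$, where $K$ has interior. There is $C$ with the following property. If $h\not\equiv0$ is holomorphic on $B$, $|h|\le1$, and $\sigma=2+\log(1/\sup_K|h|)$, then*
$$\operatorname{vol}\{x\in K';\ |h|\le\theta\}\le C\theta^{1/(C\sigma)},\qquad \int_{K'}\big|\log|h|\big|\le C\sigma .$$

Next let $\tau_1,\dots,\tau_k$ be holomorphic near the closure of a bounded open set $U\subset\mathbb C^n$. Let $z_0$ range over a compact subset of $U$, with all $\tau_j(z_0)\ne0$. Put
$$\Psi(z)=\Big(z-z_0,\ \log\frac{\tau_1(z)}{\tau_1(z_0)},\dots,\log\frac{\tau_k(z)}{\tau_k(z_0)}\Big).$$
For small $r$, let $O(z_0,r)$ be the component of $\{|\Psi|<r\}$ containing $z_0$.

**Lemma 2.2.** *There are $r_0,c,C>0$, independent of $z_0$, with the following property. If $r\le r_0$, $\theta\le1$, and $\phi:O(z_0,r)\to\Delta$ and $\gamma:\Delta\to O(z_0,\theta r)$ are holomorphic, then $|(\phi\circ\gamma)'(0)|\le C\theta^c$.*

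*Proof.* For small $r_0$, $\Psi$ embeds $O(z_0,r_0)$ as a closed submanifold of the ball of radius $r_0$. On a compact set, the number of isolated points in a fibre of a fixed holomorphic map is bounded [BM1, Theorem 3.14]. Apply this to each choice of $n$ among the functions $z_i,\tau_j$. Wirtinger's formula then bounds the volume of the submanifold. By Lelong's monotonicity, the submanifolds $r^{-1}\Psi(O(z_0,r))$ of the unit ball also have bounded volume.

By Bishop's compactness theorem [Ch], each of them has a neighborhood of $0$ of uniform size that projects linearly and properly onto an $n$-dimensional polydisc of uniform size, with at most $d$ sheets. There $\phi$ satisfies a monic equation of degree at most $d$ whose coefficients are bounded holomorphic functions on the polydisc. For small $\theta$, these coefficients vary by $O(\theta)$ along $\gamma$. So the connected set $\phi(\gamma(\Delta))$ lies within $O(\theta^{1/d})$ of a set of at most $d$ points. Cauchy's estimate finishes the proof. ∎

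## §3. Levi-flat hypersurfaces

Let $p$ lie on a face $S=\{\rho=0\}$. In suitable coordinates $(z,w)$ at $p$, the plaques of the Levi foliation are graphs $w=\varphi(z,t)$, $t\in\mathbb R$. Here $\varphi$ is smooth, holomorphic in $z$, $\varphi_t\ne0$, and $t=0$ gives the plaque through $p$. Define holomorphic functions
$$\tau^t=\frac{w-\varphi(z,t)}{\varphi_t(z,t)},\qquad \tau=\tau^0 .$$
Along the plaque with parameter $t$, the form $\operatorname{Im}d\tau^t$ annihilates $TS$. After choosing the sign of $t$, Taylor's formula shows that $-\rho$ is a smooth positive multiple of a function
$$\varrho=\operatorname{Im}\tau+(\operatorname{Re}\tau)^2e,\qquad e\in C^\infty, \tag{3.1}$$
and that
$$\varrho=(1+O(t))\operatorname{Im}\tau^t+O(|\tau^t|^2). \tag{3.2}$$
In particular, for small $t$, $\tau^t$ omits the ray $-i[0,\infty)$ on $D$ near $p$.

The first part of the next lemma follows [FW, Lemma 3.2].

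**Lemma 3.1.** (1) *A holomorphic map from a connected manifold into $\overline D$ that meets $S_j$ has image in a leaf of $S_j$. In particular $D$ is taut.*

(2) *Let $\gamma:[0,1)\to D$ be a path with $\gamma'=v_1+v_2$ and $F^K_D(\gamma,v_i)$ bounded. Then $\gamma$ has a limit in $D$.*

*Proof.* (1) Near a preimage of $p\in S_j$, the composite with $\tau$ has a zero and omits an open ray ending at $0$. So it vanishes identically. Hence the preimage of $S_j$ is open and closed.

(2) Since $|v|\lesssim F^K_D(\cdot,v)$, the path has a limit $p\in\overline D$. Suppose $p\in S_j$. As $D$ is bounded, a disc in $D$ centered near $p$ maps a fixed subdisc into the domain of $\tau$. There $\tau$ omits a ray, so $|d\tau(v)|\lesssim|\tau|F^K_D(\cdot,v)$. Then $\log|\tau|$ is bounded along the end of $\gamma$, contradicting $\tau(p)=0$. ∎

Assume from now on that $\operatorname{Aut}(D)$ is non-compact. By Cartan's theorem there are $q\in D$ and $g_\nu\in\operatorname{Aut}(D)$ with $g_\nu(q)\to bD$. Let $g=\lim g_\nu$. By Lemma 3.1 we may assume that $g(D)$ lies in $S_1,\dots,S_k$ and misses the other faces.

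For $x_0\in D$, choose a small ball $U$ about $g(x_0)$ that misses the other faces, with the functions $\tau_j,\varrho_j$ ($j\le k$) defined near $\overline U$. Let $B^0=B^0(x_0)$ be the component of $g^{-1}(U)$ containing $x_0$. Then $\tau_j\circ g=0$ on $B^0$. Using the functions belonging to $x_0=q$, put
$$d_j=|\tau_j(g_\nu q)|,\quad \delta_j=-\rho_j(g_\nu q),\quad \epsilon_j=\delta_j/d_j,\quad \epsilon=\min_j\epsilon_j,\quad m=\max_j\log(1/d_j).$$
The $\epsilon_j$ are bounded, and $m\to\infty$.

**Lemma 3.2.** *On each $B^0$ the limits*
$$T_j=\lim\tau_j\circ g_\nu/d_j,\qquad H_j=\lim\varrho_j\circ g_\nu/\delta_j$$
*exist locally uniformly. The function $T_j$ has no zeros, $H_j$ is the positive imaginary part of a holomorphic function, and $\operatorname{Im}T_j=(\lim\epsilon_j)H_j$. Changing $x_0$ multiplies $T_j$ and $H_j$ by the same positive locally constant factor.*

*Proof.* First normalize at $x_0$. The functions $\tau_j\circ g_\nu/|\tau_j(g_\nu x_0)|$ omit a closed ray, so they converge to a function without zeros. Choose $t=t_j\to0$ with $\tau_j^t(g_\nu x_0)=iy$, $y>0$. Then $\tau^t_j\circ g_\nu/y$ converges to a holomorphic $f$ with $f(x_0)=i$. By (3.2), $\varrho_j\circ g_\nu/y\to\operatorname{Im}f$, which is therefore positive.

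Since $D$ is connected, it follows that the normalizing constants at every $x_0$ are comparable to $d_j$ and $\delta_j$. The identity for $\operatorname{Im}T_j$ comes from (3.1). Finally, two choices of $\tau_j$ defining the same plaque have a ratio that is positive on it, hence locally constant there. The two choices of $\varrho_j$ have the same ratio. ∎

We now choose the direction of the flow. For $\mu\in\mathbb Z^k$ put $d^\mu=\prod_j d_j^{\mu(j)}$. Consider the subgroups
$$\Lambda_0=\{\mu;\ \log d^\mu\text{ is bounded}\},\qquad \Lambda(s)=\{\mu;\ |\log d^\mu|\le s^c\text{ for every }c>0\},$$
where $s\to\infty$. They are saturated and totally ordered by inclusion. So $\mathbb Z^k$ has a basis $\mu_1,\dots,\mu_k$ such that each of them is spanned by part of the basis. Choose the signs so that $d^{\mu_i}\le1$, and put
$$u_i=\tau^{\mu_i},\qquad G_\nu=(g_\nu,u\circ g_\nu),\qquad G=\lim G_\nu:B^0\to\mathbb C^{n+k}.$$
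The use of such a graph is suggested by the embedding in [Z]. Note that $u_i\circ g_\nu$ is $s$-small exactly when $\mu_i\notin\Lambda(s)$.

Select an index $i_0$ as follows.

* **Case 1: $\epsilon$ is $m$-small.** Take $j$ with $\epsilon_j=\epsilon$ and write $\tau_j$ as a Laurent monomial in $u$. Since $d_j\to0$, it contains some $u_{i_0}$ with $\mu_{i_0}\notin\Lambda_0$.
* **Case 2: $\epsilon$ is not $m$-small.** Take any $\mu_{i_0}\notin\Lambda(m)$. One exists because some $d_j=e^{-m}$.

In both cases $u_{i_0}\circ g_\nu\to0$. Let $\alpha_j$ be the exponent of $u_{i_0}$ in $\tau_j$, and set
$$\epsilon'=\min\{\epsilon_j;\ \alpha_j\ne0\},\qquad \beta_j=\lim\epsilon'\alpha_j/\epsilon_j .$$
Some $\beta_j$ is non-zero. In Case 1, $\epsilon'=\epsilon$.

Each $j$ with $\beta_j\ne0$ contributes *walls* $\omega$, with signs $\operatorname{sgn}\omega=\pm1$.

* If $\epsilon'\to0$, then $T_j$ is a real constant on $B^0$. We take $H_j/|\beta_jT_j|$, with the sign of $\beta_jT_j$.
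* If $\epsilon'\to\epsilon_\infty>0$, then $0<\arg T_j<\pi$. We take $\arg T_j/|\epsilon_\infty\alpha_j|$ with the sign of $\alpha_j$, and $(\pi-\arg T_j)/|\epsilon_\infty\alpha_j|$ with the opposite sign.

By Lemma 3.2, the walls are positive pluriharmonic functions on all of $D$. Let $\omega_*$ be their minimum. Call a vector $X$ at $x\in D$ *vertical* if
$$dG(X)=0,\qquad 2i\,\partial\omega(X)=\operatorname{sgn}\omega\ \text{ for every wall},\qquad F^K_D(x,X)\le1/\omega_*(x).$$
This condition does not depend on $x_0$. It is closed, since $D$ is taut.

Make the linear change that replaces the last $k$ components of $\Psi$ by $\log(u_i/u_i(z_0))$. Let $v_0\in\mathbb C^{n+k}$ be the coordinate vector corresponding to $u_{i_0}$.

**Lemma 3.3.** (1) *For compact $K\subset B^0$ there is $c>0$ with $O(g_\nu x,c\epsilon)\subset D$ for all $x\in K$.*

(2) *Let $x_\nu\to x\in B^0$. Let $\gamma_\nu$ be holomorphic discs, with radii tending to infinity and $\gamma_\nu(0)=z_0=g_\nu(x_\nu)$. Suppose that, locally uniformly in $\zeta$,*
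$$\Psi(\gamma_\nu(\zeta))=\epsilon'\zeta v_0+o(\epsilon),$$
*the logarithms being continued along $\gamma_\nu$. Then $g_\nu'(x_\nu)^{-1}\gamma_\nu'(0)$ converges to a vertical vector at $x$.*

*Proof.* (1) By (3.1), $\varrho_j$ varies by $O(c\epsilon d_j)=O(c\delta_j)$ on this connected set, while $\varrho_j(g_\nu x)\approx\delta_j$.

(2) Along $\gamma_\nu$, $\tau_j$ is multiplied by $\exp(\epsilon'\alpha_j\zeta+o(\epsilon))$. Use (3.1) to compute $\lim\varrho_j(\gamma_\nu(\zeta))/\delta_j$. If $\beta_j=0$, it is $H_j(x)$. Otherwise, in the two situations above, it is respectively
$$H_j(x)+\beta_jT_j\operatorname{Im}\zeta\qquad\text{or}\qquad \operatorname{Im}\big(T_j(x)e^{\epsilon_\infty\alpha_j\zeta}\big)/\lim\epsilon_j .$$
These limits are positive for $|\zeta|<\omega_*(x)$. So $\phi=\lim g_\nu^{-1}\circ\gamma_\nu$ maps that disc into $D$, by Lemma 3.1. The same formulas give $\omega(\phi(\zeta))=\omega(x)+\operatorname{sgn}\omega\operatorname{Im}\zeta$. Also $G\circ\phi$ is constant, because $u_{i_0}\circ g_\nu\to0$. Hence $\phi'(0)$ is vertical. ∎

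## §4. Proof of the Main Theorem, Part I

This section establishes the following.

**Proposition 4.1.** *For each $x_0\in D$ there is a neighborhood $\mathcal N$ of $\xi_0=G(x_0)$ such that the component $B$ of $G^{-1}(\mathcal N)$ containing $x_0$ carries a holomorphic field of vertical vectors.*

We shall choose finitely many germs and resolutions at $\xi_0$, and take $\mathcal N$ so that all of them are defined near its closure. By Montel's theorem it suffices to construct the field on the interior of an arbitrary compact set $K\subset B$.

**The scales.** For a holomorphic germ $h$ at $\xi_0$, let
$$\sigma(h)=2+\log^+(1/\sup|h\circ G_\nu|),$$
the supremum being taken over a small ball about $x_0$. By Lemma 2.1, changing the ball changes $\sigma(h)$ by a bounded factor, and $\sigma(hh')\lesssim\sigma(h)+\sigma(h')$. So for $s\to\infty$,
$$\mathfrak p(s)=\{h;\ h\circ G_\nu\text{ is }s\text{-small}\}=\{h;\ s\preceq\sigma(h)\}$$
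is a prime ideal. Lemma 2.1 also gives:

(4.1) If $h\notin\mathfrak p(s)$ and $\theta$ is $s$-small, then $\{x\in K;\ |h(G_\nu x)|\le\theta\}$ has $s$-small volume.

The primes $\mathfrak p(s)$ with $s\preceq m$ are totally ordered. They therefore form a finite chain
$$\mathfrak p_1\supsetneq\dots\supsetneq\mathfrak p_L=\mathfrak p(m).$$
Let $s_l$ be the least value of $\sigma$ on a finite set of generators of $\mathfrak p_l$. Then $\mathfrak p_l=\mathfrak p(s_l)$ and $s_l\preceq s_{l+1}$. Moreover,
$$h\notin\mathfrak p_{l+1}\ \Longrightarrow\ \sigma(h)\preceq s_l. \tag{4.2}$$
Indeed, if $\sigma(h)\to\infty$, then $\mathfrak p(\sigma(h))$ is a member of the chain containing $h$, so it contains $\mathfrak p_l$. We have $u_{i_0}\in\mathfrak p_1$. In Case 2, $u_{i_0}$ belongs to every $\mathfrak p_l$.

**Logarithmic tangent spaces.** Let $\mathfrak p=\mathfrak p(s)$ be one of these primes. Let $Z$ be its zero set, and $J=\{i;\ u_i\in\mathfrak p\}$. Write $|\mathfrak p|$ for the largest modulus of its generators.

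Let $r$ be the codimension of $Z$ in $\{u_i=0,\ i\in J\}$. Choose $h_1,\dots,h_r\in\mathfrak p$, not involving the $u_i$ with $i\in J$, whose differentials are generically independent on $Z$. The matrix
$$A=\big(\partial h_a/\partial z_i,\ u_i\,\partial h_a/\partial u_i\big)$$
has an $r\times r$ minor $Q\notin\mathfrak p$. Put $\Gamma(\xi)=\ker A(\xi)\subset\mathbb C^{n+k}$. This space contains the coordinate vectors indexed by $J$. Where $Q\ne0$ it has dimension $\dim Z+|J|$, and
$$\operatorname{dist}(v,\Gamma(\xi))\lesssim|A(\xi)v|/|Q(\xi)|. \tag{4.3}$$

Let $Z'$ be an analytic germ at $\xi_0$ with no component inside $Z$. Suppose that the $u_i$ with $i$ in some $J_0\subset J$ vanish on $Z'$, and the others vanish on no component. By Hironaka's theorem (see [BM2]) there is a resolution $\pi:W\to Z'$ with a normal crossings divisor $E$, such that $\mathfrak p\mathcal O_W$ and the ideals $(u_i\circ\pi)$, $i\notin J_0$, are locally generated by monomials supported on $E$.

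Cover the part of $W$ over $\overline{\mathcal N}$ by finitely many charts $y$ of this kind, each relatively compact in a larger one. In a chart we use the *logarithmic frame*: $y_i\partial/\partial y_i$ for the coordinates defining $E$, and $\partial/\partial y_i$ for the others. Lengths of logarithmic vectors refer to these frames, whose transition matrices are bounded.

Let $M(y)$ be the matrix of $(dz,d\log u)$ in this frame, with the rows indexed by $J_0$ set equal to zero. It is holomorphic. The entries of $AM$ are logarithmic derivations applied to the $h_a\circ\pi$. Such derivations preserve monomial ideals, so
$$\|AM\|\lesssim|\mathfrak p|\circ\pi. \tag{4.4}$$
Put $n'=\dim Z+|J\setminus J_0|$.

**Lemma 4.2.** *There is $h\notin\mathfrak p$ with the following property. Consider a sequence of subsets of $W$, lying over $\overline{\mathcal N}$, on which $|\mathfrak p|$ is $s$-small and $|u_i|\approx d^{\mu_i}$ for $i\notin J_0$. Then there is an $s$-small $\theta$ such that at every point $y$ of these sets, in every chart containing it:*

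1. *$|\mathfrak p|\le\theta$, and there is a set $I$ of coordinates of $E$, with $|y_i|\le\theta$ for $i\in I$, such that the orders of the $u_j$, $j\in J\setminus J_0$, along these coordinates form a matrix of rank $|J\setminus J_0|$;*
2. *some $n'\times n'$ minor of $M(y)$ has modulus at least $|h(\pi y)|-\theta$.*

*Proof.* Let $\Sigma$ consist of the points of $\pi^{-1}(Z)$ at which the orders of the $u_j$, $j\in J\setminus J_0$, along the branches of $E$ have rank $|J\setminus J_0|$. In each chart $\Sigma$ is a union of coordinate subspaces, so it is analytic. Let $\Sigma'\subset\Sigma$ be the analytic subset where $\operatorname{rank}M<n'$.

Let $y\in\Sigma$, with $u_j(\pi y)\neq0$ for $j\notin J$. The columns of $M(y)$ belonging to the branches of $E$ through $y$ are the vectors of orders. They span the coordinate space indexed by $J\setminus J_0$. The other frame vectors span the tangent space of the stratum of $E$ through $y$, and $\pi$ maps this stratum into $Z$. So $\operatorname{rank}M(y)\ge n'$ if $\pi y$ is a regular point of $Z$ and a regular value on that stratum.

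By Sard's theorem, $\pi(\Sigma')$ has measure zero in $Z$. It is analytic by Remmert's theorem, so some $h\notin\mathfrak p$ vanishes on it. Replace $h$ by a small multiple of a high power. Łojasiewicz's inequality then shows that at each point of $\Sigma$ some $n'\times n'$ minor has modulus at least $|h\circ\pi|$.

Now take any sequence $y$ from the given sets. Let $I$ consist of the coordinates of $E$ that are $s$-small, and let $y^0$ be obtained by setting them to zero. The monomial generating $\mathfrak p\mathcal O_W$ is $s$-small, so $\pi(y^0)\in Z$.

Let $\mu$ be an integer combination of the $\mu_j$, $j\in J\setminus J_0$. If the corresponding monomial in $u$ has order zero along all coordinates in $I$, then $\mu\in\Lambda(s)$. By the choice of the basis, $\mu=0$. Hence $y^0\in\Sigma$. As $|y-y^0|$ is $s$-small, both assertions follow along the sequence, and therefore uniformly. ∎

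Let $Q_a$ be a non-zero $n'\times n'$ minor of $M$. For $v\in\mathbb C^{n+k}$, let $R_av$ be the logarithmic vector supported on the columns of $Q_a$ for which $MR_av$ agrees with $v$ in the rows of $Q_a$. The operator $R_a$ is holomorphic in $y$, and $\|R_a\|\lesssim1/|Q_a|$.

The image of $MR_a$ and the coordinate vectors indexed by $J_0$ span a space of the same dimension as $\Gamma$. By (4.3) and (4.4), the gap between the two spaces is $O(|\mathfrak p|/|QQ_a|)$. Therefore, modulo the coordinates $J_0$,
$$|MR_av-v|\lesssim\frac{|\mathfrak p|}{|QQ_a|^2}\,|v|\qquad\text{for }v\in\Gamma(\pi y). \tag{4.5}$$

Write $Z_l,Q_l,\Gamma_l$ for the objects attached to $\mathfrak p_l$. Let $P_l(x)$ be the orthogonal projection onto $\Gamma_l(G_\nu x)$. It is smooth off a complex hypersurface. The successive projections used next resemble those along Mostowski's chains [Mos].

**Lemma 4.3.** *The function $v=P_L\cdots P_1v_0$ satisfies $v\to v_0$ in $L^2(K)$ and $\bar\partial v\to0$ in $L^1(K)$. In Case 2, $v=v_0$.*

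*Proof.* We have $v_0\in\Gamma_1$, and in Case 2, $v_0$ lies in every $\Gamma_l$. We claim that
$$\|(1-P_{l+1})P_l\|_{L^2(K)}\ \text{ is }s_l\text{-small}. \tag{4.6}$$

Apply the preceding construction with $\mathfrak p=\mathfrak p_l$ and $Z'=Z_{l+1}$. By Łojasiewicz's inequality, each $\xi\in G_\nu(K)$ lies within an $s_{l+1}$-small distance $\theta_1$ of a point $\pi(y)\in Z_{l+1}$. For $i\notin J_0$ the sequence $d^{\mu_i}$ is not $s_{l+1}$-small, so $|u_i(\pi y)|\approx d^{\mu_i}$. Thus Lemma 4.2 applies to these points $y$, with an $s_l$-small $\theta\ge\theta_1$.

By (4.1), off a subset of $K$ of $s_l$-small volume we have
$$|hQ_l|(\xi)\ge\theta^{1/4},\qquad |Q_{l+1}(\xi)|\ge\theta_1^{1/2}.$$
At such points, (4.3) and (4.5) place each unit vector of $\Gamma_l(\xi)$ within $O(\theta^{1/2})$ of the span of the columns of $M(y)$ and the coordinate vectors $J_0$. This span lies in $\Gamma_{l+1}(\pi y)$. By (4.3), its unit vectors are within $O(\theta_1^{1/2})$ of $\Gamma_{l+1}(\xi)$. This proves (4.6), and hence $v\to v_0$.

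The energy density $|dP_{l+1}|^2$ is a constant times the Laplacian of the logarithm of the norm of the Plücker coordinates. These coordinates are bounded, and one of them is $Q_{l+1}\circ G_\nu$. Integration against a cut-off function, Lemma 2.1 and (4.2) give
$$\int_K|dP_{l+1}|^2\lesssim\sigma(Q_{l+1})\le s_l^C.$$
Since $P_{l+1}$ projects onto a holomorphic subbundle, $(\bar\partial P_{l+1})P_{l+1}=0$. So $v_l=P_l\cdots P_1v_0$ satisfies
$$|\bar\partial v_{l+1}|\le|\bar\partial v_l|+|dP_{l+1}|\,\|(1-P_{l+1})P_l\| .$$
The last term tends to zero in $L^1(K)$, by (4.6) and the Cauchy–Schwarz inequality. ∎

**The local fields.** Now take $\mathfrak p=\mathfrak p(m)$, and let $Z'$ be the closure of the graph of $u$. Then $J_0=\emptyset$. Both $Z$ and the singular set of $Z'$ lie in $\{u_1\cdots u_k=0\}$. We may therefore take $W$ to be the blow-up of an ideal whose zeros lie in that set.

The maps $G_\nu$ lift to maps $\tilde G_\nu$ into $W\setminus E$, which we identify with an open subset of $U$. Along $G_\nu$, the norm of the generators of the blown-up ideal is at least $e^{-Cm}$. Integrating the Laplacian of its logarithm, we get
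$$\int|d\tilde G_\nu|^2\lesssim m \tag{4.7}$$
on each compact subset of $B$, for a smooth metric on $W$.

Choose $\theta=\exp(-m^{c})$, $0<c\le1$, so that Lemma 4.2 holds on $\tilde G_\nu(K)$. In Case 1 require also $\theta\ge\epsilon$. Put $\eta=\theta^\kappa$, where $\kappa>0$ is less than $1/4$ and less than half the exponent in Lemma 2.2.

Let $a$ run over the pairs consisting of a chart and an $n'\times n'$ minor $Q_a$. Let $\chi_a\geq 0$ be a cut-off function for the chart, chosen so that at each point over $\overline{\mathcal N}$ one of the cut-offs equals $1$. Let $\psi\ge0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
$$w_a=\big(\chi_a\,\psi(|QQ_a|/\eta)\big)\circ\tilde G_\nu,\qquad \ell_a(x)=\epsilon'\,g_\nu'(x)^{-1}R_a(\tilde G_\nu x).$$
Here logarithmic vectors are regarded as tangent vectors of $U$. So $\ell_a$ is a holomorphic family of linear maps $\mathbb C^{n+k}\to\mathbb C^n$ near $\operatorname{supp}w_a$.

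By Lemma 4.2 and (4.1), $\sum w_a\ge1$ off a subset of $K$ of $m$-small volume. Moreover,
$$\int_K|dw_a|^2\lesssim m^2. \tag{4.8}$$
To see this, note that for holomorphic $f$, the quantity $|d\psi(|f|/\eta)|^2$ is bounded by a constant times the Laplacian of $\log(|f|^2+\eta^2)$. Multiply by $\chi_a^2\circ\tilde G_\nu$ and by a cut-off function on $B$, and integrate by parts twice. The logarithm is $O(m)$, and the Laplacian of $\chi_a^2\circ\tilde G_\nu$ is $O(|d\tilde G_\nu|^2)$. So (4.8) follows from (4.7).

**Lemma 4.4.** *Let $x\in K\cap\operatorname{supp}w_a$, and let $e\in\Gamma(G_\nu x)$ with $|e|\le1$. Both may depend on $\nu$. In Case 2 assume $e=v_0$. Then:*

1. *$\ell_ae$ is bounded;*
2. *if also $x\in\operatorname{supp}w_{a'}$, then $\ell_ae-\ell_{a'}e$ is $m$-small;*
3. *if $e\to v_0$, then $\lim\ell_ae$ is vertical.*

*Proof.* Let $y=\tilde G_\nu(x)$. By (4.5), $|R_ae|\lesssim1/\eta$ and $MR_ae=e+O(\theta\eta^{-2})$ at $y$.

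*Case 1.* Let $V$ be a logarithmic vector at $y$ with $|V|\lesssim1/\eta$. Extend it with constant coefficients in the frame, and put $\gamma(\zeta)=\exp(\epsilon\zeta V)y$. For $|\zeta|\le1/\eta$,
$$\Psi(\gamma(\zeta))=\epsilon\zeta M(y)V+O(\epsilon^2\eta^{-2}|\zeta|^2)=\epsilon\zeta M(y)V+o(\epsilon),$$
because $\epsilon\le\theta$ and $\kappa<1/4$. Taking $V=R_ae$, we obtain (1) and (3) from Lemma 3.3 and Cauchy's estimate. Taking $V=R_ae-R_{a'}e$, we find $\Psi\circ\gamma=o(\epsilon)$ on the whole disc $|\zeta|\le1/\eta$. So $g_\nu^{-1}\circ\gamma$ is defined and bounded there, and $|\ell_ae-\ell_{a'}e|\lesssim\eta$.

*Case 2.* Let $I$ be as in Lemma 4.2. The $u_j$ with $j\notin J$ are not $m$-small, so they have order zero along the coordinates in $I$. Since $i_0\in J$, the rank condition gives an Euler field
$$V_0=\sum_{i\in I}c_iy_i\,\partial/\partial y_i,$$
with bounded constants $c_i$, such that $MV_0=v_0+O(\max_I|y_i|)$. As $\theta=o(\epsilon)$, the discs $\exp(\epsilon'\zeta V_0)y$ satisfy the hypothesis of Lemma 3.3(2). Thus $\epsilon'g_\nu'(x)^{-1}V_0$ tends to a vertical vector.

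Next consider the integral disc $\gamma:\Delta\to W$ through $y$ of the holomorphic field $c\epsilon\eta^2(R_av_0-V_0)$, with $c$ a small constant. Along it the coordinates of $E$ change by bounded factors, and $|QQ_a|\ge\eta/2$. Since $v_0\in\Gamma$ everywhere, (4.5) gives $|\Psi\circ\gamma|\lesssim\epsilon\theta$. Apply Lemma 2.2, with exponent $c_0$, to the components of $g_\nu^{-1}$ on the set in Lemma 3.3(1). We get
$$|g_\nu'(x)^{-1}(R_av_0-V_0)|\lesssim\theta^{c_0}/(\epsilon\eta^2).$$
This is $m$-small, because $2\kappa<c_0$ and $\epsilon$ is not $m$-small. The same estimate holds for $a'$, with the same $V_0$. All three assertions follow. ∎

*Proof of Proposition 4.1.* With $v$ from Lemma 4.3, put
$$\hat w_a=\frac{w_a}{\max(1,\sum_{a'} w_{a'})},\qquad X_\nu=\sum_a\hat w_a\,\ell_av .$$
These fields are uniformly bounded on $K$. Off a complex hypersurface,
$$\bar\partial X_\nu=\sum\hat w_a\,\ell_a\bar\partial v+\sum(\bar\partial\hat w_a)\,\ell_av .$$
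The form $\bar\partial v$ takes values in $\Gamma$, and it vanishes in Case 2. So the first sum tends to zero in $L^1$, by Lemmas 4.3 and 4.4(1).

On $\{\sum w_a\ge1\}$ we have $\sum\bar\partial\hat w_a=0$ almost everywhere. There Lemma 4.4(2) bounds the second sum by an $m$-small multiple of $\sum|dw_a|$. On the rest of $K$, which has $m$-small volume, it is $O(\sum|dw_a|)$. By (4.8), the second sum also tends to zero in $L^1$.

Since $X_\nu$ is bounded, the hypersurface contributes nothing to $\bar\partial X_\nu$ as a distribution. The Bochner–Martinelli formula now shows that $X_\nu$ converges in $L^1_{\rm loc}$, on the interior of $K$, to a holomorphic field $X$.

Given an interior point $x$, convergence in measure lets us choose $x_\nu\to x$ with
$$X_\nu(x_\nu)\to X(x),\qquad v(x_\nu)\to v_0,\qquad \sum w_a(x_\nu)\ge1.$$
By Lemma 4.4(2) and (3), $X(x)$ is vertical. ∎

## §5. Proof of the Main Theorem, Part II

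**Lemma 5.1.** *The fields of Proposition 4.1 fit together to a holomorphic field $X$ on $D$. Its complex flow $\Phi_\zeta(x)$ is defined on the horizontal strip or half-plane*
$$\{\zeta;\ \omega(x)+\operatorname{sgn}\omega\,\operatorname{Im}\zeta>0\ \text{ for every wall }\omega\}.$$

*Proof.* Let $X$ on $B$ and $X'$ on $B'$ be two such fields. Follow a real trajectory of $e^{it}(X-X')$ in $B\cap B'$. The walls and both versions of $G$ are constant along it. So $X$ and $X'$ have bounded Kobayashi length there. By Lemma 3.1(2), the trajectory has a limit in $D$ at any finite time. This limit lies in $B\cap B'$, because the maps $G$ are constant along the trajectory.

Hence $X-X'$ is complete in complex time. By Liouville's theorem, $X=X'$.

Along the flow of $X$ we have $\omega(\Phi_\zeta x)=\omega(x)+\operatorname{sgn}\omega\operatorname{Im}\zeta$. On a segment in the stated strip, $F^K_D(\Phi_\zeta x,X)$ is therefore bounded. Lemma 3.1(2) continues the flow along the segment. ∎

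We now finish the proof of the Main Theorem. Reversing $X$ and all the signs if necessary, assume that some wall $\omega_1$ has positive sign.

Each set $B^0$ is invariant under the flow, since $dg(X)=0$. By Lemma 3.2 it carries a holomorphic function $w$ with $\operatorname{Im}w=\omega_1$, and then $Xw=1$. The pluriharmonic functions
$$a_\omega=\omega_1-\omega\quad(\operatorname{sgn}\omega=1),\qquad b_\omega=\omega_1+\omega\quad(\operatorname{sgn}\omega=-1)$$
are constant on orbits. By Lemma 5.1, $w$ maps each complex orbit in $B^0$ biholomorphically onto $\{\max a_\omega<\operatorname{Im}w<\min b_\omega\}$.

The orbit relation is closed. Indeed, suppose $x_\nu\to x$ and $\Phi_{\zeta_\nu}x_\nu\to x'$ in $D$. Then $g(x')=g(x)$, so $x'\in B^0(x)$. Hence $\zeta_\nu\to\zeta=w(x')-w(x)$. The walls are positive at $x'$, so $\zeta$ lies in the strip of $x$, and $x'=\Phi_\zeta x$.

The orbit space $Y$ is therefore Hausdorff. Small pieces of level sets of $w$ serve as charts and make it a complex manifold. The functions $a_\omega,b_\omega$ descend to $Y$. Two of the local functions $w$ differ by a locally constant real function on an open subset of $Y$. These differences define a class $\chi\in H^1(Y,\mathbb R)=\operatorname{Hom}(\pi_1(Y),\mathbb R)$. The functions $w$ then identify $D$ with the semi-tube given by $Y,\chi,a_\omega,b_\omega$. ∎

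If $D$ is simply connected, so is $Y$, because the orbits are connected. In that case $\chi=0$.

## §6. Proof of Theorem 1.1

Let $D\subset\mathbb C^2$ be simply connected, with piecewise smooth Levi-flat boundary. By a *cone* we mean a domain $\{\operatorname{Im}f_j>0\text{ for all }j\}$, where the forms $\operatorname{Im}df_j(0)$ are independent over $\mathbb R$ and one of the following holds:

* (i) the $f_j$ are linear and span the dual of $\mathbb C^2$;
* (ii) $f_1=w$, $f_2=c(w-z^N)$ with $N\ge2$, and any further $f_j$ are multiples of $z$.

**Lemma 6.1.** *Let $g_\nu$ be any sequence as in §3, with the faces numbered so that $\delta_1=\min\delta_j$. Then there is a biholomorphism $F$ from $D$ onto the bidisc, a domain $T(R,h)$, or a cone. In the last case $g$ is constant and $\operatorname{Im}f_1\circ F=H_1$. If $bD$ is generic at $p=g(q)$, then $D$ is biholomorphic to the bidisc.*

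*Proof.* We use Pinchuk's scaling principle [P]. Let $A_\nu$ be injective holomorphic maps. Suppose that $F=\lim A_\nu\circ g_\nu$ maps $D$ into a domain $\Omega$, and that each compact subset of $\Omega$ lies in $A_\nu(D)$. Then $F$ is biholomorphic: by Lemma 3.1, its inverse is $\lim g_\nu^{-1}\circ A_\nu^{-1}$.

By real transversality, at most two plaques through $p$ have the same tangent line.

*Case A: all plaques through $p$ coincide.* Then $k\le2$. If $k=1$, there is one wall, or there are two with constant sum. By §5, $D$ is the product of a half-plane or strip with a simply connected Riemann surface. Being bounded, it is a bidisc.

Let $k=2$, and let $C$ be the component of the real surface $S_1\cap S_2$ through $p$. The set of points of $C$ at which the two plaques coincide is open and closed. So $C$ is a complex curve, and $\tau_2/\tau_1$ is finite and non-real along it. Hence $d_1\approx d_2$ and $\alpha_1=\alpha_2$. Also $T_1,T_2$ are not both real, so at most one $\epsilon_j$ tends to zero. If one does, there is a single wall, and $D$ is again a bidisc.

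Otherwise $\delta_1\approx\delta_2\approx d_1$. Let $R$ be the component of $C\cap\{\rho_j<0,\ j>2\}$ containing $g(D)$. By transversality, $R$ lies in $\overline D$, is relatively compact in $C$, and has piecewise smooth boundary.

As in [FW], we use [Siu, Corollary 1] and the triviality of line bundles on open Riemann surfaces to identify a neighborhood of $C$ with a neighborhood of $C\times\{0\}$ in $C\times\mathbb C$. By Lemma 3.2 and (3.1), the principle applies to $A_\nu(z,w)=(z,w/\delta_1)$. It gives
$$D\simeq\{(z,w)\in R\times\mathbb C;\ \operatorname{Im}(e_j(z)w)>0,\ j=1,2\},\qquad e_j=\partial_w\tau_j(z,0).$$
The $e_j$ are defined locally up to positive constants. Since $D$ is simply connected, so is $R$, and $\overline R$ has a simply connected planar neighborhood in $C$. Taking $\log(e_1w)$ or $\log(e_2w)$ as fibre coordinate gives $T(R,h)$ with $h=\pi-|\arg(e_2/e_1)|$. If $h$ is constant, this is a bidisc.

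*Case B: two plaques through $p$ are distinct.* Then $g\equiv p$, by Lemma 3.1. Choose coordinates with $p=0$ in which the plaques of each $S_j$ are graphs $w=\varphi_j(z,t)$, with $\varphi_1(z,0)=0$. If another plaque through $p$ is tangent to that of $S_1$, let it belong to $S_2$. Arrange $\varphi_2(z,0)=z^N$ with $2\le N\le\infty$, where $z^\infty=0$. Call the remaining faces transverse.

Let $z_\nu$ be the first coordinate of $g_\nu(q)$. With $t_j$ as in the proof of Lemma 3.2, put
$$c_j=1/\partial_t\varphi_j(0,0),\qquad \psi_j=\varphi_1(\cdot,t_1)-\varphi_j(\cdot,t_j).$$
Then $|\psi_j(z_\nu)|\lesssim\delta_j$. For a tangent face, $c_1/c_2$ is not real, and this inequality gives
$$|t_1|+|t_2|\lesssim\delta_2+|z_\nu|^N,\qquad \psi_2'=-(z^N)'+O(\delta_2+|z_\nu|^N). \tag{6.1}$$

Let $\eta$ be the largest number such that $\eta\le\delta_j$ for all transverse faces and, if there is a tangent face with $N<\infty$, also $\eta(\eta+|z_\nu|)^{N-1}\le\delta_2$. Then $\eta\to0$, and the limits
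$$P_j(Z)=\lim\psi_j(z_\nu+\eta Z)/\delta_j$$
exist. By the maximality of $\eta$, one of them is non-constant. By (6.1), they are all affine with one possible exception: if $Z_0=-\lim z_\nu/\eta$ is finite, we may have $P_2=c'(Z-Z_0)^N+c''$.

Put
$$A_\nu(z,w)=(Z,W)=\Big(\frac{z-z_\nu}{\eta},\ \frac{w-\varphi_1(z,t_1)}{\delta_1}\Big).$$
By (3.2), $\varrho_j\circ A_\nu^{-1}/\delta_j\to\operatorname{Im}f_j$ on $\mathbb C^2$, where
$$f_j=c_j(\lambda_jW+P_j(Z)),\qquad \lambda_j=\lim\delta_1/\delta_j.$$
The proof of Lemma 3.2 shows that $W\circ g_\nu$ and $\psi_j(z\circ g_\nu)/\delta_j$ are locally bounded. A non-constant $P_j$ is large on large circles, so by connectedness $Z\circ g_\nu$ is locally bounded too. Thus $D$ is biholomorphic to a component $\Omega$ of $\{\operatorname{Im}f_j>0\}$, and $\operatorname{Im}f_j\circ F=H_j$.

Discard the constant $f_j$. Up to an affine change of coordinates and real additive constants, there are three possibilities.

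* If $\lambda_j=0$ for all $j\ge2$, then $\Omega$ is a product of plane domains, hence a bidisc.
* If $\lambda_j>0$ for a transverse face, then $\eta\approx\delta_1$. All the $f_i$ are affine. After a dilation of $Z$, their linear parts are $\lambda_i\,d\tau_i(p)$. So $\Omega$ is a cone of type (i).
* Otherwise $S_2$ is tangent, $\lambda_2>0$, and the transverse $f_j$ depend only on $Z$. Their linear parts are positive multiples of the restrictions of $d\tau_j(p)$ to the $z$-axis. These have independent imaginary parts, since $\operatorname{Im}d\tau_1(p)$ and $\operatorname{Im}d\tau_2(p)$ span the annihilator of that axis. If $P_2$ is affine, $\Omega$ is of type (i). If not, then $|z_\nu|^N\lesssim\eta^N\approx\delta_1$, so $A_\nu(p)$ converges by (6.1). Every $\operatorname{Im}f_j$ vanishes at the limit. Taking this point as origin, we see that $\Omega$ is of type (ii).

If $p$ is generic, then either $k=1$, or $k=2$ with $S_2$ transverse. Each of these yields the bidisc. ∎

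Each model maps properly into a product of discs or half-planes by its *face functions*. These are $z,w$ for the bidisc, and the $f_j$ for a cone. For $T(R,h)$ they are a Riemann map of $R$, $w$, and $H(z)-w$, where $H$ is holomorphic with $\operatorname{Im}H=h$. Let $r$ be the number of distinct foliations defined by the face functions. The next lemma is the classical argument of Remmert and Stein [RS].

**Lemma 6.2.** *A biholomorphism $F$ between two models matches their foliations bijectively.*

*Proof.* Let $f$ be a face function of the source. The source contains a piece $\{|u|<1,\ \operatorname{Im}u>0\}\times\{|v|<1\}$ on which $f$ depends only on $u$, and whose points leave every compact set as $\operatorname{Im}u\to0$.

Let $\phi_j$ be the face functions of the target, composed with $F$ and transferred to $\Delta$. Every limit of $(\phi_j(u,\cdot))_j$ as $\operatorname{Im}u\to0$ has a constant component, by properness and the maximum principle. So $\prod_j\partial\phi_j/\partial v$ tends to zero as $\operatorname{Im}u\to0$, and hence vanishes identically. Thus $df\wedge d\phi_j\equiv0$ for some $j$. The same argument applies to $F^{-1}$. ∎

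The bidisc and $\Omega_{N,c}$ have $r=2$, while $T(R,h)$ has $r=3$. The two foliations of $\Omega_{N,c}$ are tangent along $z=0$, whereas those of the bidisc are everywhere transverse. So the three classes are disjoint.

A cone with $r=2$ is either a product of sectors or some $\Omega_{N,c}$. The list is therefore complete once we prove the following.

**Lemma 6.3.** *$D$ is not biholomorphic to a cone with $r\ge3$.*

*Proof.* Suppose it is. Let $a\in\operatorname{Aut}(D)$ correspond to the dilation $(2z,2w)$ in type (i), or $(2z,2^Nw)$ in type (ii). Any three of the foliations have first integrals with
$$I_1+I_2+I_3=0,\qquad I_j\circ a=\lambda I_j,\qquad\lambda>1.$$
They are linear forms in type (i), and $w,\ z^N-w,\ -z^N$ in type (ii).

Put $\delta=\min_j|\rho_j|$. Since $\delta(a^jq)\to0$, there are $j_\nu\to\infty$ with
$$\delta(a^{j_\nu-1}q)\ge\delta(a^{j_\nu}q). \tag{6.2}$$
Apply Lemma 6.1 to $g_\nu=a^{j_\nu}$, obtaining $F:D\to\Omega'$. By Lemma 6.2, $\Omega'$ is some $T(R,h)$ or a cone with $r\ge3$.

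In either case $\Omega'$ has three first integrals with $I_1'+I_2'+I_3'=0$. For $T(R,h)$ take $w,\ H-w,\ -H$. For a cone choose them with $I'_1=f_1$. By Lemma 6.2, $d(I_j'\circ F)=k_j\,dI_j$ for a suitable triple $I_j$. The two relations force $k_1=k_2=k_3$. Since $dk_j\wedge dI_j=0$, this common function is constant. Thus
$$I_1'\circ F=cI_1+c',\qquad c\ne0.$$

By homogeneity, $\operatorname{Im}cI_1$ is unbounded. This rules out $T(R,h)$. So $\Omega'$ is a cone, and $H_1=\operatorname{Im}(cI_1+c')$ has infimum zero. Being homogeneous and bounded below, $\operatorname{Im}cI_1$ also has infimum zero. Hence $\operatorname{Im}c'=0$, and $H_1(a^{-1}q)=H_1(q)/\lambda$. But (6.2) gives $-\rho_1(g_\nu a^{-1}q)\ge\delta_1$, that is, $H_1(a^{-1}q)\ge H_1(q)$. This is a contradiction. ∎

It remains to realize the models. They are simply connected, and their groups contain translations or dilations.

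For $T(R,h)$, dilate $w$ so that $h<\pi/2$. Then $W=e^w$ ranges over the intersection of the half-planes $\operatorname{Im}W>0$ and $\operatorname{Im}(e^{-H(z)}W)<0$. Let $W_0\ne0$ have argument $-\pi+\frac12\min_{\overline R}h$. It lies outside both closed half-planes.

In the coordinate $1/(W-W_0)$, the half-planes become discs that depend smoothly on $z$ and whose boundary circles cross transversally. The hypersurfaces swept out by these circles are foliated by the curves $W=t$ and $W=te^{H(z)}$, $t\in\mathbb R\cup\{\infty\}$. Together with the faces over $bR$, they bound a domain of the required kind.

For $\Omega_{N,c}$, choose $w_0$ with $\operatorname{Im}w_0<0$ and $\operatorname{Im}cw_0<0$. The functions
$$\zeta_1=\frac1{w-w_0},\qquad \zeta_2=\frac1{w-z^N-w_0}$$
take values in discs $\Delta_1,\Delta_2\subset\mathbb C\setminus\{0\}$ whose boundary circles cross transversally. Put $z'=z\,\zeta_1^{1/N}\zeta_2^{1/N}$, so that $\zeta_2-\zeta_1=(z')^N$. Then $(z',\zeta_1)$ maps $\Omega_{N,c}$ biholomorphically onto the bounded domain
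$$\{(z',\zeta);\ \zeta\in\Delta_1,\ \zeta+(z')^N\in\Delta_2\}.$$
Its two faces are smooth and Levi-flat. They meet generically where $z'\ne0$, and transversally over $\mathbb R$ where $z'=0$. This completes the proof of Theorem 1.1. ∎

## References

[BM1] E. Bierstone and P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988).

[BM2] E. Bierstone and P. Milman, *Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant*, Invent. Math. 128 (1997).

[Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

[Fra] S. Frankel, *Complex geometry of convex domains that cover varieties*, Acta Math. 163 (1989).

[FW] S. Fu and B. Wong, *On a domain in $\mathbb C^2$ with generic piecewise smooth Levi-flat boundary and non-compact automorphism group*, arXiv:math/9709201.

[Ho] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

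[IT] A. Iannuzzi and S. Trapani, *A classification of taut, Stein surfaces with a proper $\mathbb R$-action*, arXiv:1004.2862.

[Kim1] K.-T. Kim, *Domains in $\mathbb C^n$ with a piecewise Levi flat boundary which possess a noncompact automorphism group*, Math. Ann. 292 (1992).

[Kim2] K.-T. Kim, *On the automorphism groups of convex domains in $\mathbb C^n$*, Adv. Geom. 4 (2004).

[KK] K.-T. Kim and S. G. Krantz, *Complex scaling and geometric analysis of several variables*, arXiv:math/0610710.

[KKS] K.-T. Kim, S. G. Krantz and A. Spiro, *Analytic polyhedra in $\mathbb C^2$ with a non-compact automorphism group*, J. Reine Angew. Math. 579 (2005).

[KP] K.-T. Kim and A. Pagano, *Normal analytic polyhedra in $\mathbb C^2$ with a noncompact automorphism group*, J. Geom. Anal. 11 (2001).

[MO] C. Miebach and K. Oeljeklaus, *On proper $\mathbb R$-actions on hyperbolic Stein surfaces*, arXiv:0906.3395.

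[Mos] T. Mostowski, *Lipschitz equisingularity*, Dissertationes Math. 243 (1985).

[P] S. Pinchuk, *The scaling method and holomorphic mappings*, Proc. Sympos. Pure Math. 52, Part 1 (1991).

[PW] X. Pu and L. Wang, *Finite volume quotients of bounded domains with piecewise smooth boundary*, arXiv:2610.19807.

[RS] R. Remmert and K. Stein, *Eigentliche holomorphe Abbildungen*, Math. Z. 73 (1960).

[Siu] Y.-T. Siu, *Every Stein subvariety admits a Stein neighborhood*, Invent. Math. 38 (1976).

[Z] A. Zimmer, *Generic analytic polyhedron with non-compact automorphism group*, arXiv:1603.09238.
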